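\documentclass[12pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zbb}{\mathbf{Z}}
\newcommand{\Qbb}{\mathbf{Q}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\grp}[1]{\langle #1\rangle}

\title[Short proofs for groups acting on trees]{Short proofs of three theorems of Caprace and Wesolek on groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the three main theorems of Caprace and Wesolek on groups acting on trees. Virtual indicability is obtained from an action on a finite set of edge labelings, without the structure theorem of Bass--Serre theory. The failure of residual finiteness for lattices with a nilpotent local action is detected by a finite set of commutators. Simple subquotients of Burger--Mozes groups are produced by a single lifting construction. The last two arguments prove more than the original statements. In particular, if $p$ divides the order of a point stabilizer of $F$, then every non-discrete compactly generated simple locally compact group with an open pro-$p$ subgroup is a subquotient of $U(F)$.
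\end{abstract}
\maketitle

\section{Introduction}

When a group $G$ acts on a tree, the stabilizer $G_v$ of a vertex $v$ permutes the set $E(v)$ of edges with origin $v$. The resulting permutation group $F(v)$ is the \textbf{local action} at $v$. In \cite{CW}, P.-E.~Caprace and P.~Wesolek proved three independent theorems that draw global conclusions from the local action. This note gives a simpler proof of each of them. The proofs use only the textbook facts listed in Section~\ref{sec:prelim}, and no result of \cite{CW}.

We call a topological group \textbf{virtually indicable} if some open subgroup of finite index maps continuously onto $\Zbb$. A \textbf{leafless} tree is one without vertices of valency~$1$. The first theorem is \cite[Theorem~1.1]{CW}.

\begin{thm}[See Theorem~\ref{thm:indic}]\label{intro:indic}
Let a topological group $G$ act continuously and cocompactly on an infinite locally finite leafless tree. If, for every vertex $v$, the point stabilizers of $F(v)$ generate an intransitive group on $E(v)$, then $G$ is virtually indicable.
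\end{thm}

The original proof passes to the closure of $G$ in the automorphism group of the tree and treats a fixed end separately. It then uses colorings to show that the quotient by the subgroup $G^+$ generated by the edge stabilizers is infinite and virtually free. A shorter route goes through the free product decomposition of $G/G^+$ supplied by Bass--Serre theory, for which see C.~Reid and S.~Smith \cite{RS}, and the virtual freeness of free products of finite groups. We need neither the decomposition nor virtual freeness. The finite index subgroup is written down as the stabilizer of finitely many edge labelings, and the map to $\Zbb$ counts crossings of an edge. The observation from \cite{CW} that $F(v)$ acts freely modulo its point stabilizers remains the reason why this works. We also recover \cite[Corollary~1.2]{CW}.

\begin{cor}\label{intro:nil}
Let a compactly generated locally compact group $G$ act continuously on a locally finite tree, with nilpotent local action at each vertex. If $G$ stabilizes no vertex and no geometric edge, then $G$ is virtually indicable.
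\end{cor}

The second theorem concerns lattices in products. It is \cite[Theorem~1.3]{CW} with a weaker hypothesis on $H$, which is there required to have a trivial amenable radical.

\begin{thm}[See Theorem~\ref{thm:lattice}]\label{intro:lattice}
Let $T$ be a locally finite leafless tree, and let $H$ be a compactly generated totally disconnected locally compact group with no non-trivial compact normal subgroup. Let $\Gamma\leq\Aut(T)\times H$ be a cocompact lattice that is vertex-transitive on $T$ with nilpotent local action. If the image of $\Gamma$ in $H$ is not discrete, then $\Gamma\to H$ is not injective and $\Gamma$ is not residually finite.
\end{thm}

In \cite{CW}, this is deduced from a general study of lattices in products, which relies on a theorem on invariant random subgroups \cite{BDL} and on the structure of residually discrete groups \cite{CM}. We bypass that study, and we do not reprove its other conclusions. We keep two ideas from \cite{CW}: following a ray along which the edge stabilizers increase, and using that the normalizer of a lattice is discrete. The use of commutators with the kernel of a projection goes back to M.~Burger and S.~Mozes \cite[\S2]{BM2}, and was streamlined in \cite{CKRW}. Here it is reduced to an argument with one finite set.

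The third theorem concerns the Burger--Mozes universal group $U(F)$ of a finite permutation group $F$. Write $\ms S$ for the class of totally disconnected locally compact groups that are compactly generated, topologically simple and not discrete.

\begin{thm}[See Theorem~\ref{thm:subq}]\label{intro:subq}
If the finite permutation group $F$ does not act freely, then $U(F)$ has a compactly generated closed subgroup $H$ with a discrete normal subgroup $D$ such that $H/D$ is abstractly simple and belongs to $\ms S$.
\end{thm}

This is \cite[Theorem~1.8]{CW}. It is proved there by constructing suitable Frobenius groups and performing up to three successive blow-ups of trees, inspired by \cite{Huang}, with a separate argument for the prime $2$. As in \cite{CW}, we lift an action on a graph to a tree. The difference is that we build the graph in one step from the cosets of a chain of pro-$p$ subgroups. This works for every group in $\ms S$ with an open pro-$p$ subgroup, for instance $\PSL_2(\Qbb_p)$, and it makes $H$ cocompact.

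Statement numbers in \cite{CW} refer to the arXiv version dated July 26, 2017.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}
Graphs are as in \cite{Serre}: an edge $e$ is directed, with origin $o(e)$, terminus $t(e)$ and reverse $\bar e$. The stabilizer in $G$ of a vertex or edge $x$ is $G_x$, so that $G_e=G_{\bar e}$. An action on a locally finite tree is \textbf{continuous} if the stabilizers are open, and \textbf{cocompact} if there are finitely many orbits of vertices.

We use the following facts; see \cite[\S I.6.4]{Serre} for the first two. If $e$ and $ge$ are distinct edges pointing in the same direction along a geodesic, then $g$ is hyperbolic. A non-empty subtree invariant under a hyperbolic element contains its axis. A cocompact action on a leafless tree has no proper non-empty invariant subtree, because there would be vertices arbitrarily far from that subtree.

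\subsection{Locally compact groups}
A closed cocompact subgroup of a compactly generated locally compact group is compactly generated \cite[\S2.C]{CH}. A group containing a lattice is unimodular. A cocompact lattice meets each open subgroup in a cocompact lattice of that subgroup. Every totally disconnected locally compact group has a compact open subgroup.

\subsection{Burger--Mozes groups}
Let $[d]=\{0,\dots,d-1\}$ and
\[
W=\grp{a_0,\dots,a_{d-1}\mid a_0^2=\dots=a_{d-1}^2=1}.
\]
We view the $d$-regular tree as the Cayley graph of $W$, in which $w$ is adjacent to each $wa_i$. An automorphism $g$ has at each vertex $w$ a \textbf{local permutation} $\sigma(g,w)\in\Sym([d])$, defined by
\[
g(wa_i)=g(w)\,a_{\sigma(g,w)(i)}.
\]
For $F\leq\Sym([d])$, the group $U(F)$ of \cite[\S3.2]{BM1} consists of the automorphisms all of whose local permutations lie in $F$. It is closed, and it is generated by the left translations by the $a_i$ and the compact open stabilizer $U(F)_1$ of the vertex $1$.

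\section{Virtual indicability}

For a vertex $v$, put $G_v^+=\grp{G_e\mid e\in E(v)}$. This is a normal subgroup of finite index in $G_v$. Its image in $F(v)$ is the subgroup generated by the point stabilizers. Theorem~\ref{intro:indic} is therefore the following statement.

\begin{thm}\label{thm:indic}
Let a topological group $G$ act continuously and cocompactly on an infinite locally finite tree $T$. If $G_v^+$ is intransitive on $E(v)$ for every vertex $v$, then $G$ is virtually indicable.
\end{thm}

\begin{proof}
Let $R$ be a set of representatives of the orbits of vertices, and let $R'$ be a set of representatives of the orbits of edges, with origins in $R$. The group $A=\prod_{v\in R}G_v/G_v^+$ is finite.

For each edge $e$, choose $g_e\in G$ with $g_e^{-1}e\in R'$. If $o(e)=o(f)$, then $g_e^{-1}g_f$ lies in $G_v$, where $v\in R$ represents $o(e)$. Let $\tau(e,f)\in G_v/G_v^+\leq A$ be its image. Clearly $\tau(e,f)\tau(f,f')=\tau(e,f')$. Another choice of $g_e$ differs on the right by an element of an edge stabilizer in $G_v^+$, so $\tau$ does not depend on the choices. Taking $g_{ge}=gg_e$ then shows that $\tau(ge,gf)=\tau(e,f)$ for all $g\in G$.

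Call a map $\lambda$ from the edges of $T$ to $A$ a \emph{labeling} if
\[
\lambda(\bar e)=\lambda(e)\qquad\text{and}\qquad \lambda(f)=\lambda(e)\tau(e,f)\quad\text{whenever }o(e)=o(f).
\]
Since $T$ is a tree, a value prescribed on one edge propagates to exactly one labeling. Hence $G$ permutes a set of $|A|$ labelings, and edge stabilizers fix them all. The elements that fix every labeling and both classes of the bipartition of $T$ thus form an open normal subgroup $K$ of finite index, acting without inversion.

Let $v\in R$ and $k\in K_v$, and pick $e\in R'\cap E(v)$. From $\lambda(ke)=\lambda(e)$ we get $\tau(e,ke)=1$. Taking $g_e=1$ and $g_{ke}=k$, this says that $k\in G_v^+$. So $K_v$ is intransitive on $E(v)$, which means that every vertex of the finite graph $K\backslash T$ has valency at least $2$. This graph therefore contains a cycle.

Fix an edge $a$ of the cycle and a vertex $x$ of $T$ above $o(a)$. For $k\in K$, let $\chi(k)$ be the number of times, counted with sign, that the image of a path from $x$ to $kx$ crosses $a$. Backtracking cancels, so $\chi\colon K\to\Zbb$ is a well-defined homomorphism. It vanishes on $K_x$, so it is continuous. A lift of the cycle starting at $x$ ends at some $kx$, and $\chi(k)=1$.
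\end{proof}

\begin{rmk}
In the language of Bass--Serre theory, the action on labelings is a homomorphism $G\to A$ that kills the edge groups. Mapping to a finite group in order to control vertex stabilizers is a classical device; compare \cite[\S II.2.6]{Serre}.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{intro:nil}]
Let $Q$ be a compact generating set and $v$ a vertex. The set $\{v\}\cup Qv$ spans a finite subtree, whose translates form an invariant subtree with finitely many orbits of vertices. Choose a non-empty invariant subtree $X$ with the fewest orbits of vertices. It is infinite, since otherwise $G$ would stabilize its center. It is leafless, since otherwise we could delete its leaves. The local actions on $X$ are thus nilpotent of degree at least $2$.

In a transitive finite nilpotent group of degree at least $2$, a point stabilizer lies in a maximal subgroup $M$. This subgroup is normal, so it contains all point stabilizers. It is intransitive, being a proper subgroup that contains a point stabilizer. Hence Theorem~\ref{thm:indic} applies to $X$.
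\end{proof}

\section{Simple subquotients}

\begin{thm}\label{thm:subq}
Let $F\leq\Sym([d])$, let $p$ be a prime dividing the order of a point stabilizer of $F$, and let $S\in\ms S$ have an open pro-$p$ subgroup. Then $U(F)$ has a closed cocompact subgroup $H$ with a discrete normal subgroup $D$ such that $H/D\cong S$ as topological groups. In particular, $H$ is compactly generated.
\end{thm}

\begin{proof}
After renumbering $[d]$, we may assume that $F$ contains an element of order $p$ that fixes $0$ and has $(1\,2\,\cdots\,p)$ among its cycles. Let $C$ be the group it generates.

\smallskip\noindent\emph{A chain of subgroups.}
The conjugates of an open pro-$p$ subgroup generate $S$, by topological simplicity. By compact generation, finitely many of them, say $I_1,\dots,I_m$, suffice. Any open subgroup of a pro-$p$ group can be reached by finitely many passages to an open normal subgroup of index $p$. Descend in this way from $I_1$ to $I_1\cap I_2$, ascend to $I_2$, descend to $I_2\cap I_3$, and so on. We obtain compact open subgroups $J_0,\dots,J_n$ that generate $S$, such that of any two consecutive ones, one is normal of index $p$ in the other. As $S$ is not compact, $n\geq1$.

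\smallskip\noindent\emph{A set on which $S$ and $W$ act.}
Let $X$ be the disjoint union of the sets
\[
X_t=S/J_{t-1}\sqcup S/J_t\qquad(1\leq t\leq n).
\]
The group $S$ acts on $X$ on the left with $2n$ orbits and compact open stabilizers. The action is faithful, since $S$ is topologically simple and not compact.

Fix $t$, write $\{J_{t-1},J_t\}=\{J,J'\}$ with $J'<J$, and pick $u\in J\setminus J'$. A \emph{star} in $X_t$ consists of a coset $z=z_0$ of $J$ and the $p$ cosets of $J'$ inside it. We number the latter $z_1,\dots,z_p$ so that right multiplication by $u$ acts on the indices as $(1\,2\,\cdots\,p)$. The stars partition $X$. Left and right multiplications commute, so for $s\in S$ and a star $z$ there is a unique $c\in C$ with $sz_i=(sz)_{c(i)}$ for $0\leq i\leq p$. Put $\rho(s,x)=c$ for every $x$ in that star.

Let $W$ act on $X$ on the right as follows.
\begin{itemize}
\item For $0<t<n$, the generator $a_0$ exchanges the two copies of each coset of $J_t$, one in $X_t$ and one in $X_{t+1}$. It fixes the remaining points.
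\item For $1\leq i\leq p$, the generator $a_i$ acts on each star as the transposition $(z_0\;z_i)$.
\item For $i>p$, the generator $a_i$ acts trivially.
\end{itemize}
For all $s\in S$, $x\in X$ and $i\in[d]$, we have
\begin{align}
s(xa_i)&=(sx)\,a_{\rho(s,x)(i)},\label{eq:equiv}\\
\rho(s,xa_i)(i)&=\rho(s,x)(i).\label{eq:legal}
\end{align}
For $i=0$, these hold because $a_0$ commutes with $S$ and $C$ fixes $0$. For $i\neq0$, equation \eqref{eq:legal} holds because $a_i$ preserves each star. Equation \eqref{eq:equiv} holds for $1\leq i\leq p$ by the definition of $\rho$, and for $i>p$ because $C$ preserves $\{p+1,\dots,d-1\}$.

For $s\in S$, all copies of the cosets $sJ_0,\dots,sJ_n$ lie in one $W$-orbit. This orbit is unchanged when $s$ is multiplied on the right by an element of some $J_t$. Since the $J_t$ generate $S$, the group $W$ is transitive on $X$.

\smallskip\noindent\emph{Lifting to the tree.}
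Fix $x_0\in X$, and let $\pi\colon W\to X$ be the surjection $w\mapsto x_0w$. Consider the closed subgroup
\[
H=\{(g,s)\in U(C)\times S\mid \pi\circ g=s\circ\pi\}.
\]
We claim that if $\pi(v')=s\pi(v)$, then there is $(g,s)\in H$ with $g(v)=v'$. Indeed, set $g(v)=v'$ and define $g$ outwards from $v$ by
\[
g(wa_i)=g(w)\,a_{\rho(s,\pi(w))(i)}.
\]
By \eqref{eq:legal}, this formula also holds when $wa_i$ is closer to $v$ than $w$. So $g$ is a locally bijective map of the tree, hence an automorphism, and it lies in $U(C)$. Equation \eqref{eq:equiv} and induction on the distance to $v$ give $\pi\circ g=s\circ\pi$.

By the claim, $H$ maps onto $S$ and has at most $2n$ orbits of vertices. The stabilizer $H_1$ of the vertex $1$ is open in $H$, and it is compact because it is closed in $U(C)_1\times S_{x_0}$. By the claim again, it maps onto the open subgroup $S_{x_0}$. Thus $H\to S$ is open, and $H/D\cong S$, where $D$ is the kernel.

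Let $(g,1)\in D$ and $w\in W$, and put $x=\pi(w)$ and $c=\sigma(g,w)$. Since $\pi\circ g=\pi$, we have $xa_{c(i)}=xa_i$ for all $i$. Choose $i\in\{1,\dots,p\}$ with $xa_i\neq x$. No other $j\in\{1,\dots,p\}$ satisfies $xa_j=xa_i$, so $c(i)=i$ and hence $c=1$. All local permutations of $g$ are thus trivial. It follows that $D\cap H_1$ is trivial, so $D$ is discrete.

Finally, the projection $H\to U(F)$ is injective because $S$ is faithful on $X$, and it is proper because $H_1$ is compact. It therefore identifies $H$ with a closed subgroup of $U(F)$. This subgroup has finitely many orbits of vertices, so it is cocompact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:subq}]
Some prime $p$ divides the order of a point stabilizer. The group $\PSL_2(\Qbb_p)$ is abstractly simple, non-discrete and compactly generated, and its principal congruence subgroups are open and pro-$p$. Apply Theorem~\ref{thm:subq} to it.
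\end{proof}

\begin{rmk}
The simple groups obtained in \cite[Theorem~4.16]{CW} are $\Aut(T_3)^+$ for $p=2$, and groups $U(F')^+$ where $F'$ is a Frobenius group with complement of order $p$. They belong to $\ms S$ and their edge stabilizers are pro-$p$, so that theorem is also a special case of Theorem~\ref{thm:subq}.
\end{rmk}

\section{Trees and lattices in products}

\subsection{Normalizers of lattices}

The following argument is familiar in the case of tree lattices.

\begin{lem}\label{lem:norm}
Let $H$ be a compactly generated totally disconnected locally compact group with no non-trivial compact normal subgroup, and let $\Lambda$ be a cocompact lattice in $H$. Then $\norm_H(\Lambda)$ is discrete, and hence contains $\Lambda$ with finite index.
\end{lem}

\begin{proof}
Let $U$ be a compact open subgroup, and write $H=\Lambda QU$ with $Q$ finite. Since $\Lambda$ is discrete and finitely generated, any $h\in\norm_H(\Lambda)$ close enough to $1$ centralizes $\Lambda$ and satisfies $q^{-1}hq\in U$ for all $q\in Q$. Every conjugate of such an $h$ lies in $U$. Thus $h$ belongs to the normal core of $U$, which is trivial.
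\end{proof}

\subsection{A finite set of commutators}

Recall that a group is \textbf{Noetherian} if all its subgroups are finitely generated. This class contains the finite groups and is closed under taking subgroups and finite direct products.

\begin{lem}\label{lem:comm}
Let $\Gamma$ act cocompactly on a locally finite leafless tree $T$. Suppose that a normal subgroup $N$ has finite vertex stabilizers and contains a hyperbolic element. If $\Gamma$ is residually Noetherian, then each $\Gamma_v$ has finite image in $\Aut(T)$.
\end{lem}

\begin{proof}
Let $R$ be a set of representatives of the orbits of vertices. The axes of the hyperbolic elements of $N$ span a $\Gamma$-invariant subtree, which must be $T$. So there is a finite set $Y\subset N$ of hyperbolic elements whose axes span a subtree containing the neighbors of all $v\in R$. If $v\in R$ and $\gamma\in\Gamma_v$ centralizes $Y$, then the fixed subtree of $\gamma$ contains these axes, so $\gamma$ fixes the neighbors of $v$.

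The $\Gamma_v$-conjugates of an element of $N$ all move $v$ by the same distance. As $N_v$ is finite, there are only finitely many of them. Hence the set
\[
\Sigma=\{[\gamma,y]\mid v\in R,\ \gamma\in\Gamma_v,\ y\in Y\}
\]
is finite. Choose a normal subgroup $M$ of $\Gamma$ with $\Gamma/M$ Noetherian and $M\cap\Sigma=\{1\}$, and consider the normal subgroup
\[
O=\{\gamma\in\Gamma\mid[\gamma,N]\subseteq M\}.
\]
The group $NM/M$ is generated by the images of finitely many elements of $N$, each with finitely many $\Gamma_v$-conjugates. So $O_v$ has finite index in $\Gamma_v$.

For $v\in R$, $\gamma\in O_v$ and $y\in Y$, we have $[\gamma,y]\in M\cap\Sigma=\{1\}$. Hence $O_v$ fixes the neighbors of $v$. By normality, this holds at every vertex. The groups $O_v$ therefore all coincide, and so they act trivially on $T$.
\end{proof}

\subsection{Application to lattices}

Case (2) of the next theorem gives Theorem~\ref{intro:lattice}. The two cases together contain \cite[Corollary~6.4]{CW}.

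\begin{thm}\label{thm:lattice}
Let $T$ be a locally finite leafless tree, and let $H$ be as in Lemma~\ref{lem:norm}. Let $\Gamma\leq\Aut(T)\times H$ be a cocompact lattice that acts cocompactly on $T$ and has non-discrete image in $H$. Suppose that one of the following holds.
\begin{enumerate}[(1)]
\item For every edge $e$, the group $\Gamma_e$ fixes another edge with the same origin.
\item The action on $T$ is vertex-transitive, with nilpotent local action.
\end{enumerate}
Then the projection $\pr\colon\Gamma\to H$ is not injective, and $\Gamma$ is not residually Noetherian.
\end{thm}

\begin{proof}
Let $N$ be the kernel of $\pr$. For a vertex or edge $x$, the group $\Gamma_x$ is a cocompact lattice in $\Aut(T)_x\times H$, and $\Aut(T)_x$ is compact. So $N_x$ is finite and $\pr(\Gamma_x)$ is a cocompact lattice in $H$. This has two consequences.
\begin{enumerate}[(a)]
\item \emph{Each $\Gamma_v$ has infinite image in $\Aut(T)$.} Otherwise the kernel of the action on $T$ has finite index in $\Gamma_v$. It then projects to a cocompact lattice normalized by the non-discrete group $\pr(\Gamma)$, contrary to Lemma~\ref{lem:norm}.
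\item \emph{If $\Gamma_x\leq\Gamma_{\gamma x}$ for some $\gamma\in\Gamma$, then $\Gamma_x=\Gamma_{\gamma x}$.} Indeed, these conjugate groups meet $N$ in finite groups of the same order, and they project to lattices of the same covolume in the unimodular group $H$.
\end{enumerate}
By (a) and Lemma~\ref{lem:comm}, it suffices to find a hyperbolic element in $N$.

We first construct a geodesic ray with edges $e_0,e_1,\dots$ such that $\Gamma_{e_0}\leq\Gamma_{e_1}\leq\cdots$. The tree has an edge by (a), so under (1) this is immediate. Under (2), call an edge $e$ \emph{moved} if $\Gamma_e\neq\Gamma_{o(e)}$. Some edge is moved, since otherwise all vertex stabilizers would coincide, contrary to (a). If $e$ is moved, then so is $\bar e$, since otherwise $\Gamma_{t(e)}=\Gamma_e\lneq\Gamma_{o(e)}$, contrary to (b). Proper subgroups of nilpotent groups are proper in their normalizers, so some $g\in\Gamma_{t(e)}\setminus\Gamma_e$ normalizes $\Gamma_e$. Then $g\bar e$ is a moved edge with origin $t(e)$, distinct from $\bar e$, and its stabilizer is $\Gamma_e$. Iterating gives the ray.

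There are finitely many orbits of edges, so $\gamma e_i=e_j$ for some $\gamma\in\Gamma$ and $i<j$. Put $e=e_i$. The element $\gamma$ is hyperbolic with $e$ on its axis, and it normalizes $\Gamma_e$ by (b). By Lemma~\ref{lem:norm}, we have $\pr(\gamma)^k\in\pr(\Gamma_e)$ for some $k\geq1$. Hence some $n\in N$ satisfies $ne=\gamma^ke$. The edges $e$ and $ne$ are distinct and point in the same direction along the axis of $\gamma$, so $n$ is hyperbolic.
\end{proof}

\end{document}
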